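# Sharp stability boundaries for quiescent and traveling kink complexes in the $\mathcal{PT}$-symmetric dual-core sine-Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two sine-Gordon equations with balanced gain and loss $\alpha$, sinusoidal coupling $\epsilon$, and cross-derivative coupling $\beta$. For small $\beta$ and any ratio $0<\alpha/\beta<1$, kink-kink (KK) and kink-antikink (KA) complexes are constructed at every velocity $|c|<1$. Their spectral stability is determined rigorously, apart from borderline parameter values. Both types are unstable at $\epsilon>0$. At $\epsilon<0$, stability is decided by modes embedded in the radiation band. The quiescent KK complex is stable below the threshold $\alpha/\beta=3\sqrt{|\epsilon|/(2+4|\epsilon|)}$ and unstable above it, which corrects the earlier conclusion that it is always stable. Stable traveling complexes of both types exist. The KK complexes are unstable for all $c<0$ and stable for $0<c\le 1/\sqrt3$. For small $|\epsilon|$, the KA complexes are stable if $|c|>\alpha/\beta$ and unstable if $|c|<\alpha/\beta$.

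## 1. Introduction

A coupler with gain in one core and equal loss in the other is among the simplest realizations of $\mathcal{PT}$ symmetry [1,2]. With the Kerr nonlinearity, its solitons and their stability boundary can be found analytically [3]. Less is known about topological solitons. For a single Klein-Gordon field with weak, localized gain and loss, Demirkaya et al. [4] proved that a kink centered between the amplified and lossy regions is spectrally stable.

A dual-core system with the sine-Gordon (SG) nonlinearity was introduced by Cuevas-Maraver, Malomed and Kevrekidis [5]. They found that quiescent KK and KA complexes are unstable for $\epsilon>0$. For $\epsilon<0$, they concluded that the KK complexes are stable wherever they exist, and that the KA complexes are stable up to a critical $\alpha$, which at small $\beta$ is set by the background. The stability results were analytical for the KK complex at $\alpha=\beta=0$ and numerical otherwise. The existence of stable traveling complexes was posed as an open problem. We know of no later work that settles these questions.

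Several known ideas are used below. A perturbation can detach an internal mode from the edge of the SG radiation band [6,7]. In linear $\mathcal{PT}$-symmetric problems, embedded eigenvalues and thresholds can produce growing modes [8–10]. The symmetry argument that keeps isolated eigenvalues on the imaginary axis is taken from Ref. [4]. Direction-dependent stability has been reported for a different model, a single damped nonreciprocal SG equation [11].

Here we solve the stability problem for the system of Ref. [5] at small $\beta$, for both types of complexes and all subluminal velocities. The model is formulated in Sec. 2, and the complexes are constructed in Sec. 3. Their stability is analyzed in Sec. 4, where the main results are stated at the ends of Secs. 4.5–4.7. Section 5 concludes the paper.

## 2. The model

### 2.1. The coupled sine-Gordon system

The system of Ref. [5] is

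$$
\begin{aligned}
\Box\phi+\sin\phi&=\epsilon\sin(\phi-\psi)+\beta\psi_x+\alpha\phi_t,\\
\Box\psi+\sin\psi&=\epsilon\sin(\psi-\phi)-\beta\phi_x-\alpha\psi_t,
\end{aligned}\tag{1}
$$

where $\Box=\partial_t^2-\partial_x^2$. Reflections of $x$ and $t$ allow us to take $\alpha,\beta>0$. We assume $\epsilon<1/2$, $\epsilon\neq0$, and define

$$
\mu=-2\epsilon,\qquad m=\sqrt{1+\mu},\qquad r=\alpha/\beta\in(0,1).
$$

In terms of $u=(\phi+\psi)/2$ and $v=(\phi-\psi)/2$, Eq. (1) becomes

$$
\begin{aligned}
\mathcal E_1&\equiv\Box u+\sin u\cos v+D_1v=0,\\
\mathcal E_2&\equiv\Box v+\cos u\sin v+\tfrac{\mu}{2}\sin2v-D_2u=0,
\end{aligned}\tag{2}
$$

with $D_1=\beta\partial_x-\alpha\partial_t$ and $D_2=\beta\partial_x+\alpha\partial_t$.

Throughout, $\epsilon$, $r$ and the velocity $c$ are fixed, and "small $\beta$" means $0<\beta<\beta_0(\epsilon,r,c)$. We write $\langle f,g\rangle=\int fg\,dy$, without complex conjugation.

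### 2.2. Stability of the flat states

Perturbations $\sim e^{zt+px}$ of the states $\phi,\psi=0\pmod{2\pi}$ obey

$$
(z^2-p^2+1)(z^2-p^2+m^2)+\beta^2p^2-\alpha^2z^2=0.\tag{3}
$$

According to Eqs. (14)–(17) of Ref. [5], imaginary $p$ gives only imaginary $z$ if $\beta\le1+m$, $\alpha\le\beta$ and $\alpha\le|1-m|$. These conditions hold for small $\beta$.

For moving frames we also need the standard causality bound

$$
|\mathrm{Re}\,p|\ge\mathrm{Re}\,z\quad\text{for}\quad\mathrm{Re}\,z>0.\tag{4}
$$

To prove it, note that in this half-plane no root $p$ is imaginary, and each root lies within a bounded distance of $\pm z$. Hence two roots have $\mathrm{Re}\,p>0$. The larger of their two values of $\mathrm{Re}(z-p)$ is subharmonic in $z$, bounded above, and smaller than $\mathrm{Re}\,z$. By the Phragmén–Lindelöf principle it is nonpositive. The other two roots follow from $p\to-p$.

## 3. Kink-kink (KK) and kink-antikink (KA) complexes

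### 3.1. Stationary equations in the moving frame

Let $\gamma=(1-c^2)^{-1/2}$, $y=\gamma(x-ct)$ and $\tau=\gamma(t-cx)$. Equation (2) keeps its form, with $D_j=b_j\partial_y+a_j\partial_\tau$ and

$$
b_1=\gamma\beta(1+rc),\quad a_1=-\gamma\beta(r+c),\quad
b_2=\gamma\beta(1-rc),\quad a_2=\gamma\beta(r-c).\tag{5}
$$

A complex moving at velocity $c$ is a solution of

$$
u''=\sin u\cos v+b_1v',\qquad v''=\cos u\sin v+\tfrac\mu2\sin2v-b_2u'.\tag{6}
$$

### 3.2. Exact solutions and their spectra for $\beta=0$

At $\beta=0$, perturbations of $u$ and $v$ decouple. They are governed by Schrödinger operators $L_u$ and $L_v$, whose continuous spectra begin at $1$ and $m^2$, respectively.

The KK complex is $u=K\equiv4\arctan e^y$, $v=0$. With $S=\mathrm{sech}\,y$ and $T=\tanh y$, we have $K'=2S$, $\sin K=-2ST$, and

$$
L_u=L\equiv-\partial^2+1-2S^2,\qquad L_v=L+\mu.
$$

Here $LS=0$, $LT=T$, and $Le_k=(1+k^2)e_k$ for

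$$
e_k=(T-ik)e^{iky}.\tag{7}
$$

The Wronskian of the Jost solutions of $Lf=(1-\kappa^2)f$ is $2\kappa(\kappa-1)/(\kappa+1)$. Its two simple zeros correspond to the bound state $S$ and the edge state $T$.

The KA complex is $u=0$, $v=v_0\equiv\pi+2\arctan(m^{-1}\sinh my)$, the double-SG kink [5,12]. For it,

$$
L_u=-\partial^2+1-\frac{2}{1+m^{-2}\sinh^2my},\qquad L_v=L_u+\mu\cos2v_0.\tag{8}
$$

The ground state of $L_v$ is $v_0'$, with eigenvalue zero. The remaining spectral information follows by comparison, because $m^{-1}\sinh m|y|$ increases with $m$.

For $\epsilon>0$, the potential of $L_u$ lies below that of $L$, so $L_u$ has a negative eigenvalue. On odd functions $L_u$ is positive, by Hardy's inequality and the bound $1/(4y^2)+1>2/(1+y^2)$. Hence all higher eigenvalues are positive, and $L_u$ is invertible.

For $\epsilon<0$, we use Sturm comparison with $\tanh ay$: a nonzero well shallower than $2a^2\mathrm{sech}^2ay$ binds exactly one state and has no bounded edge state. Thus $L_u$ has one eigenvalue, $\ell_0\in(0,1)$, and no edge state. The nonzero eigenvalues and edge states of $L_v$ are those of its Darboux partner (see, e.g., Ref. [13]),

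$$
\tilde L_v=-\partial^2+v_0'\left(\frac1{v_0'}\right)''=-\partial^2+m^2-\frac{2m^2\mu}{C^2(C^2+\mu)},\qquad C=\cosh my.\tag{9}
$$

By the same comparison, $L_v$ has no edge state and exactly one internal mode $\chi$. This is the odd shape mode of Ref. [12], with $L_v\chi=\omega^2\chi$. For $a=\mu/m^2$, direct differentiation gives

$$
C^a\tilde L_vC^{-a}=1+a-\frac{2+a}{C^2}+\frac{2m^2}{C^2+\mu}\ge1+a\tanh^2my.
$$

Pairing $\tilde L_vC^{-a}$ with the positive ground state of $\tilde L_v$ yields

$$
1<\omega^2<m^2.\tag{10}
$$

The internal mode is therefore embedded in the $u$-continuum at every $\epsilon<0$.

### 3.3. Solutions for small $\beta$

We seek KK solutions of Eq. (6) with $u-\pi$ odd and $v$ even, and KA solutions with $v-\pi$ odd and $u$ even. By Sec. 3.2, the linearization at $\beta=0$ is invertible on each class. It remains invertible in Sobolev spaces with the weight $\cosh\eta y$, for small $\eta>0$.

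The implicit function theorem then gives *a locally unique KK complex and a locally unique KA complex at every velocity $|c|<1$*. They are analytic in $\beta$ and approach flat states exponentially. By uniqueness, the component that carries the kink is even in $\beta$, and the other is odd.

For the KK complex, put $\delta=b_2/\mu$. The identities $L(ST)=4S^3T$ and $L(yK')=-2K''$ give

$$
v=\delta K'+O(\beta^3),\qquad u=K-\delta^2ST+b_1\delta\,yS+O(\beta^4).\tag{11}
$$

At $c=0$, the first-order term is the one found in Ref. [5]. For the KA complex,

$$
u=-b_1L_u^{-1}v_0'+O(\beta^3),\qquad v=v_0+O(\beta^2).\tag{12}
$$

## 4. Stability of the KK and KA complexes

### 4.1. Stability equations

Perturbations $e^{\lambda\tau}U(y)$ of $(u,v)$ satisfy $\mathcal M(\lambda)U=0$, where

$$
\mathcal M=\lambda^2-\partial^2+
\begin{pmatrix}\cos u\cos v&-\sin u\sin v\\-\sin u\sin v&\cos u\cos v+\mu\cos2v\end{pmatrix}
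+\begin{pmatrix}0&D_1\\-D_2&0\end{pmatrix}\tag{13}
$$

and now $D_j=b_j\partial+a_j\lambda$. We write the last matrix as $\mathsf b\,\partial+\mathsf a\lambda$.

The continuous spectrum is that of the flat state, which is stable. The complex is therefore spectrally stable unless some perturbation localized in $x-ct$ grows exponentially in $t$.

Since $\tau=t/\gamma-cy$, such a perturbation requires $\mathrm{Re}\,\lambda>0$ and the decay of $e^{-c\lambda y}U$. This is equivalent to the decay of $U$ itself. Indeed, a tail $e^{\nu y}$ with $\mathrm{Re}\,\nu=\theta c\,\mathrm{Re}\,\lambda$, $0\le\theta\le1$, would have

$$
\mathrm{Re}\,z=\gamma(1-\theta c^2)\mathrm{Re}\,\lambda>\gamma|c|(1-\theta)\mathrm{Re}\,\lambda=|\mathrm{Re}\,p|,
$$

which Eq. (4) forbids.

The problem is invariant under complex conjugation. The parities of the profiles also give the $\mathcal{PT}$ symmetry

$$
\lambda\to-\bar\lambda,\qquad U(y)\to\sigma_3\bar U(-y),\qquad\sigma_3=\mathrm{diag}(1,-1).\tag{14}
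$$

**Large $|\lambda|$.** The vector $Y=(U'+\lambda U,\,U'-\lambda U)$ obeys

$$
Y'=[\mathrm{diag}(\lambda,-\lambda)+C_0+C_1(y)]Y,
$$

where $C_0=O(\beta+|\lambda|^{-1})$ is constant and $C_1=O(e^{-\eta|y|}/|\lambda|)$. A near-identity change of basis block-diagonalizes the constant part. For large $|\lambda|$ and small $\beta$, the blocks differ from $\pm\lambda$ by less than $\eta/4$. No exponent crosses the imaginary axis while $\mathrm{Re}\,\lambda>0$, so the first block is the growing one and the second is the decaying one.

The Green's function of the constant part is thus bounded by a constant times $e^{\eta|y-y'|/4}$. In the norm $\sup e^{-\eta|y|/4}|Y|$, the integral equation for a decaying solution gives $\|Y\|\le O(|\lambda|^{-1})\|Y\|$. Hence unstable eigenvalues are confined to a bounded set independent of $\beta$.

**Bounded $|\lambda|$.** Because $m\ne1$, the characteristic polynomial for tails $e^{\nu y}$ factors into $(\nu-n_j)^2-\kappa_j^2$, $j=1,2$. The coefficients are analytic in $\lambda$ and $\beta^2$, with

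$$
n_j=O(\beta^2),\qquad\kappa_1^2=\lambda^2+1+O(\beta^2),\qquad\kappa_2^2=\lambda^2+m^2+O(\beta^2).\tag{15}
$$

By Eq. (14), $n_j$ is imaginary and $\kappa_j^2$ is real when $\lambda$ is imaginary. We call a solution *outgoing* at $\pm\infty$ if it contains only the exponents $\nu_j^\pm=n_j\mp\kappa_j$. Here $\kappa_j$ is continued from $\mathrm{Re}\,\lambda>0$, where outgoing means decaying.

We use the conjugation lemma [14]. It states that, if the coefficients of a linear system are analytic in parameters and converge exponentially on a half-line, then its solutions are those of the limiting system multiplied by an invertible matrix. This matrix tends exponentially to the identity and is locally analytic in the parameters.

Consequently, the Wronskian $E$ of the four outgoing solutions (the Evans function) is locally analytic in $\lambda$ and $\beta$, up to and across the imaginary axis. Near a band edge, $\kappa_j$ replaces $\lambda$ as the variable. At $\beta=0$, $E$ is the product of the Jost Wronskians of $L_u$ and $L_v$, which vanish only at bound states and edge states. By compactness, every unstable eigenvalue at small $\beta$ comes from one of these zeros.

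### 4.2. Instability of the KK and KA complexes at $\epsilon>0$

For $\epsilon>0$, the KK operator $L_v$ and the KA operator $L_u$ each have a negative eigenvalue. This gives a zero of $E$ at a positive $\lambda$, which persists by Rouché's theorem. Thus, *for small $\beta$, both complexes are unstable at $\epsilon>0$, whatever their velocity.*

### 4.3. Embedded modes at $\epsilon<0$

From now on $\epsilon<0$. Statements that a KK complex is stable also assume $\epsilon\neq-1/2$, since at that value two kinds of zeros coincide.

Three kinds of zeros cannot cause instability:

- The double zero at $\lambda=0$ stays there. One zero is fixed by translation invariance, and nonzero eigenvalues come in pairs $\pm\lambda$.
- Simple zeros with $|\mathrm{Im}\,\lambda|<1$ remain imaginary by Eq. (14).
- For the simple KK zero at the lower band edge, Eq. (14) acts as $\kappa_1\to\bar\kappa_1$. Hence $\kappa_1$ stays real and $\lambda$ stays imaginary.

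Up to complex conjugation, the remaining zeros are $\lambda=-i\omega$, with $L_v\chi=\omega^2\chi$ and $\omega^2=1+k^2$, $k>0$:

| Complex | Mode $\chi$ | $\omega^2$ | Range |
|---|---|---|---|
| KK | edge state $T$ | $1+\mu$ | $\epsilon<0$ |
| KK | bound state $S$ | $\mu$ | $\epsilon<-1/2$ |
| KA | internal mode | see Eq. (10) | $\epsilon<0$ |

Each is simple, so it continues analytically in $\beta$, together with a solution $U$ that is outgoing at both ends and equals $(0,\chi)$ at $\beta=0$. We can take $U_1$ odd in $\beta$, and $U_2$, $\lambda$, $\kappa_2$ even.

To find the sign of $\mathrm{Re}\,\lambda$, let $V$ solve the transposed equation $\mathcal M^t(\lambda')V=0$. Then

$$
\frac{d}{dy}\left(V'\cdot U-V\cdot U'+V\cdot\mathsf bU\right)=-(\lambda-\lambda')\,V\cdot(\lambda+\lambda'+\mathsf a)U.\tag{16}
$$

At $\lambda'=\lambda$, the bracket is a constant, nondegenerate pairing of solutions. It vanishes if both are outgoing at the same end, as one sees by letting $y$ tend to that end. The outgoing planes of $\mathcal M^t$ are thus the annihilators of those of $\mathcal M$. Hence $\mathcal M^t(\lambda)$ has a solution $W$ with the same properties as $U$. Let $A_\pm$ and $B_\pm$ be the amplitudes of the radiation tails ($j=1$) of $U_1$ and $W_1$ at $\pm\infty$.

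Assume $\mathrm{Re}\,\kappa_2>0$. This is automatic for the bound states, and it is necessary if the edge zero is to be an unstable eigenvalue. Write $\chi(-y)=\varsigma\chi(y)$, and substitute $\lambda'=-\bar\lambda$ and $V=-\varsigma\sigma_3\bar W(-y)$ in Eq. (16).

The reality properties stated after Eq. (15) show that $\mathrm{Re}\,\nu_1^\pm$ and $\mathrm{Re}\,n_2$ are $O(\mathrm{Re}\,\lambda)$. At the edge they also give $\mathrm{Re}\,\lambda=O(|\kappa_2|\,\mathrm{Re}\,\kappa_2)$. Therefore all products in Eq. (16) decay, except possibly the product of the two radiation tails. On each half-line we subtract the same identity written for these tails alone, and integrate:

$$
2ik\varsigma\,(A_+\bar B_-+A_-\bar B_+)+o(|A||B|)=4i\omega\,\mathcal N\,\mathrm{Re}\,\lambda\,[1+o(1)].\tag{17}
$$

For a bound state, $\mathcal N=\langle\chi,\chi\rangle$. For the edge state the slowly decaying tails dominate, and $\mathcal N=1/\mathrm{Re}\,\kappa_2$. Their products with the radiation tails oscillate and contribute only bounded terms.

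Only the leading orders of $A_\pm$ and $B_\pm$ are needed. Let $e_s$ and $e_o$ be the real solutions of $L_ue=\omega^2e$ with unit amplitude at infinity, whose parities are the same as and opposite to that of $\chi$. Suppose the lowest Taylor terms of $U_1$ and $W_1$ in $\beta$ solve $(L_u-\omega^2)f=j$ and $(L_u-\omega^2)\tilde f=\tilde\jmath$. Green's formula gives

$$
A_+\pm A_-=\frac ik\,e^{i\vartheta}\langle e,j\rangle
$$

for even and odd $e$, respectively, where $\vartheta$ is the phase shift of $e$. The same holds for $B_\pm$ and $\tilde\jmath$. For $\chi=T$, integrals of oscillating tails are understood in the Abel sense. Equation (17) becomes a non-Hermitian form of Fermi's golden rule:

$$
\mathrm{Re}\,\lambda=-\frac{\Gamma\,[1+o(1)]}{4k\omega\mathcal N},\qquad
\Gamma=\langle e_o,j\rangle\overline{\langle e_o,\tilde\jmath\rangle}-\langle e_s,j\rangle\overline{\langle e_s,\tilde\jmath\rangle},\tag{18}
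$$

provided that $\Gamma\ne0$. In that case, *the mode is unstable if and only if $\mathrm{Re}\,\kappa_2>0$ and $\Gamma<0$.*

### 4.4. The edge mode and the radiation of the KK complex

We first find $\kappa_2$ for $\chi=T$. Let $X=D_2/\mu$. By Eq. (11), the first-order term of $-\sin u\sin v$ is $P=4\delta S^2T=[X,L]$. The second-order term of the lower diagonal potential in Eq. (13) is

$$
Q=\delta^2(6S^4-4S^2)+2b_1\delta\,yS^2T-8b_2\delta S^2.
$$

The first row of Eq. (13) gives

$$
j=-(D_1+P)\chi.\tag{19}
$$

In the second row we use $P-D_2=X(L-\omega^2)-(L+\mu-\omega^2)X$. The second-order term $f_2$ of $U_2-XU_1$ then satisfies

$$
(L-1)f_2=-[\zeta+Q-X(D_1+P)]T,
$$

where $\zeta$ is the second-order shift of $\lambda^2$. As $y\to\pm\infty$, $f_2'$ tends to $\pm\nu_2^\pm$, taken at order $\beta^2$. Hence $\zeta$ must cancel the zeroth-order term of $XD_1$. Multiplication by $T$ and integration give

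$$
-2\kappa_2=\langle T,QT\rangle+\delta\langle T',PT\rangle+b_1\delta\langle T',T'\rangle+O(\beta^4).
$$

The three terms equal $-\frac{16}{15}\delta^2+\frac43b_1\delta-\frac{16}3b_2\delta$, $\frac{16}{15}\delta^2$ and $\frac43b_1\delta$. Therefore

$$
\kappa_2=\frac{4\gamma^2\beta^2}{3\mu}(1-rc)(1-3rc)+O(\beta^4).\tag{20}
$$

Thus $\mathrm{Re}\,\kappa_2>0$ if $rc<1/3$, while the edge produces no unstable eigenvalue if $rc>1/3$.

We turn to $\tilde\jmath$, which is of third order. The reason is that the distortion $v=\delta K'$ is a relative shift of the two kinks. Opposite shifts of a common profile, $\phi,\psi=e^{\pm X}\Phi$, correspond to $v=(\tanh X)u$. This suggests the substitution

$$
v=Zu+w,\qquad Z=X-\tfrac13X^3,\qquad w=O(\beta^3).
$$

For any smooth $u(y,\tau)$, we expand Eq. (2) and use

$$
X^3\sin u=\cos u\,X^3u-3\sin u\,(Xu)(X^2u)-\cos u\,(Xu)^3.
$$

The result is

$$
\mathcal E_2-Z\mathcal E_1=(\Box+\cos u+\mu)w-R(u)+O(\beta^5),\tag{21}
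$$

$$
\mu^2R(u)=\tfrac43\left[D_2^3u+\tfrac12(D_2u)^3\right]+(D_1-D_2)D_2^2u.
$$

Apply this first to the profile. Since $K'''+\frac12K'^3=K'$, the leading term of $w$ is given by

$$
\mu^2w=\frac{4b_2^3}{3\mu}K'+(b_1-b_2)b_2^2\,g,\qquad g=(L+\mu)^{-1}K'''.
$$

Next, linearize Eq. (21) in $u$ at fixed $w$. For any function $f$, the components $F_1,F_2$ of $\mathcal M\,(f,Zf)$ satisfy

$$
F_1=[L-\omega^2+O(\beta^2)]f,\qquad F_2-ZF_1=-[\mathcal C+O(\beta^5)]f,
$$

where $\mathcal C=R'(K)+w\sin K$. The remainders are differential operators with coefficients analytic in $\beta$. Transposing these identities and using $\mathcal M^tW=0$, we obtain

$$
[L-\omega^2+O(\beta^2)]\,(W_1+Z^tW_2)=[\mathcal C^t+O(\beta^5)]\,W_2.
$$

The radiation amplitudes of $W_1+Z^tW_2$ are $B_\pm[1+O(\beta^2)]$, so this function may replace $W_1$ in the derivation of Eq. (18). Its first-order term vanishes, because $(L-\omega^2)f=0$ has no nonzero outgoing solution. Hence $B_\pm=O(\beta^3)$ and

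$$
\langle e,\tilde\jmath\rangle=\langle\chi,\mathcal Ce\rangle.\tag{22}
$$

With $s=(r-c)/(1-rc)\in(-1,1)$ and $\lambda=-i\omega$, the operator is

$$
\begin{aligned}
\mu^2\mathcal C={}&\tfrac43b_2^3\left[(\partial+s\lambda)^3+6S^2(\partial+s\lambda)+\mu^{-1}K'\sin K\right]\\
&+2\gamma\beta r\,b_2^2\left[(c\partial-\lambda)(\partial+s\lambda)^2+c\,g\sin K\right].
\end{aligned}\tag{23}
$$

To evaluate Eq. (22), let $e=e_k$ and $I_n=\int S^ne^{iky}dy$. Then

$$
I_1=\pi\,\mathrm{sech}\frac{\pi k}2,\qquad I_2=\frac{\pi k}{\sinh(\pi k/2)},\qquad I_{n+2}=\frac{n^2+k^2}{n(n+1)}I_n,
$$

$$
\langle S^n,e\rangle=-ik\,\frac{n-1}{n}I_n,\qquad\langle S^nT,e\rangle=\frac{\omega^2}{n+1}I_n.
$$

Integration by parts gives the following values, where $J=\langle\chi,e'\rangle\neq0$:

| $\chi$ | $J$ | $\langle\chi,e'''\rangle/J$ | $\langle\chi,S^2e'\rangle/J$ | $\langle\chi,S^2e\rangle/J$ |
|---|---|---|---|---|
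| $S$ | $I_3$ | $1-\frac32\omega^2$ | $\frac34\omega^2$ | $-2ik/3$ |
| $T$ | $ikI_2/2$ | $-\frac12(1+3\omega^2)$ | $\frac14(1+3\omega^2)$ | $-2i\omega^2/(3k)$ |

In both cases,

$$
\langle\chi,e\rangle=0,\qquad\langle\chi,e''\rangle=-2\langle\chi,S^2e\rangle,\qquad\langle\chi,K'\sin K\,e\rangle=-\mu J.
$$

Define the real number

$$
N_\chi=-\frac{\langle\chi,\,e'''+g\sin K\,e\rangle}{\omega^2J},\tag{24}
$$

which depends only on $\epsilon$. Equations (19), (22) and (23) now yield

$$
\langle e,j\rangle=(b_1-b_2)J,\tag{25}
$$

$$
\begin{aligned}
\mu^2\langle e,\tilde\jmath\rangle={}&2\gamma\beta b_2^2\,\omega^2\left[2(1+cs)-rc\,(2+s^2+N_\chi)\right]J\\
&+4\gamma\beta r\,b_2^2\,\lambda\,(1-2cs)\langle\chi,S^2e\rangle.
\end{aligned}\tag{26}
$$

The real and imaginary parts of $e/\omega$ are the odd and even solutions of unit amplitude. By parity, the terms with $J$ belong to $e_o$, and the term with $\langle\chi,S^2e\rangle$ belongs to $e_s$.

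### 4.5. Quiescent KK complexes

At $c=0$ we have $\mathcal M^t=\mathcal M$. We can then take $W=U$, so that $A_\pm=B_\pm$, and Eq. (26) supplies both factors in $\Gamma$:

$$
\Gamma=\frac{16\beta^6\omega^2|J|^2}{\mu^4}\times
\begin{cases}1-4r^2k^2/(9\omega^2),&\chi=S,\\[2pt]1-4r^2\omega^2/(9k^2),&\chi=T.\end{cases}
$$

The first expression is always positive. For $\chi=T$ we have $k^2=\mu$ and $\omega=m$, and $\mathrm{Re}\,\kappa_2>0$ by Eq. (20). This proves the first main result.

**Result 1.** *For $\epsilon<0$, $\epsilon\ne-1/2$, and small $\beta$, the quiescent KK complex is spectrally stable if $\alpha/\beta<r_c$ and unstable if $\alpha/\beta>r_c$, where*

$$
r_c=3\sqrt{\frac{|\epsilon|}{2+4|\epsilon|}}.\tag{27}
$$

*The instability is oscillatory, with frequency close to $m$ and growth rate*

$$
\mathrm{Re}\,\lambda=\frac{4\pi^2m\,\beta^8}{3\mu^{7/2}\sinh^2(\pi\sqrt\mu/2)}\left(\frac{r^2}{r_c^2}-1\right)[1+o(1)].\tag{28}
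$$

We have $r_c<1$ exactly when $-2/5<\epsilon<0$. In this interval there are unstable KK complexes on a stable background, contrary to the conclusion of Ref. [5]. The value $\epsilon=-1$, used in the examples of that work, lies in the stable range. The unstable mode has width of order $\beta^{-2}$ and growth rate of order $\beta^8$, so it would be hard to detect on a finite grid.

### 4.6. Traveling KK complexes

For $c\ne0$, Eq. (25) is of first order, since $b_1-b_2=2\gamma\beta rc$. We obtain

$$
\Gamma=\frac{(b_1-b_2)^2b_2^2|J|^2}{\mu^2}(\Lambda-N_\chi),\qquad
\Lambda=\frac{2(1-c^2)}{rc(1-rc)}-2-\left(\frac{r-c}{1-rc}\right)^2.\tag{29}
$$

It remains to calculate $N_T$ and $N_S$. The relation $(L+\mu)(\partial-T)=(\partial-T)(m^2-\partial^2)$ gives

$$
g=-\frac{2S}{3\mu}+g_c,\qquad g_c=\frac{4(Sh')'}{3S},\qquad
h=(m^2-\partial^2)^{-1}S=\frac12\int\frac{\mathrm{sech}(\pi q/2)}{m^2+q^2}e^{iqy}dq.
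$$

In Eq. (24) we use the following identities, for $k^2=\mu$ and $k^2=\mu-1$, respectively:

$$
T\sin K\,e=(L+\mu)\left[\left(\frac T2+\frac{i(2+\mu)}{2k}\right)Se^{iky}\right]-ikm^2Se^{iky},
$$

$$
S\sin K\,e=\tfrac12(L-\mu)e',\qquad e'=ike+S^2e^{iky}.
$$

Moving $L$ onto $g$ and using the integrals of Sec. 4.4, we find

$$
N_T=\frac73+\frac{2\langle Se^{iky},g_c\rangle}{I_2},\qquad
N_S=\frac53-\frac4{3\mu}+\frac{\langle S^2e^{iky},g_c\rangle}{I_3}.
$$

We insert the Fourier integral for $h$ and combine the contributions of $\pm q$:

$$
N_T=\frac73-\frac{16}3\sinh^2\frac{\pi k}2\int_0^\infty\frac{q\tanh(\pi q/2)\,dq}{(m^2+q^2)(\cosh\pi q+\cosh\pi k)},\qquad k^2=\mu,\tag{30}
$$

$$
N_S=\frac53-\frac4{3\mu}-\frac8{3\mu}\cosh^2\frac{\pi k}2\int_0^\infty\frac{q(q^2-k^2)\tanh(\pi q/2)\,dq}{(m^2+q^2)(\cosh\pi q-\cosh\pi k)},\qquad k^2=\mu-1.\tag{31}
$$

Both integrands are positive. Replacing $m^2+q^2$ by $m^2$ increases them and amounts to setting $h=S/m^2$, for which the integrals are elementary. Hence

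$$
1<\frac73-\frac{4\mu}{3m^2}<N_T<\frac73,\qquad
0<\frac53-\frac4{3\mu}-\frac{\mu}{3m^2}<N_S<\frac53.\tag{32}
$$

For $c<0$ we have $\Lambda<-2<N_T$ and $\mathrm{Re}\,\kappa_2>0$, so the edge mode is unstable.

For $c>0$, write $\Lambda=2/(rc)+2s/r-s^2-2$. Since $ds/dc<0$ and $s<1/r$, this function decreases strictly from $+\infty$ to $-3$ as $c$ runs from $0$ to $1$. The equations $\Lambda=N_T$ and $\Lambda=N_S$ therefore define unique velocities $c_T,c_S\in(0,1)$. Moreover, $rc(1-rc)\le1/4$ implies $\Lambda>5-8c^2$, so both velocities exceed $1/\sqrt3$. For $-1/2<\epsilon<0$, where $S$ is not embedded, we put $c_S=1$.

**Result 2.** *For $\epsilon<0$, $\epsilon\ne-1/2$, $c\neq0$, and small $\beta$, the KK complex is*

- *unstable if $c<0$, or $c>c_S$, or $c_T<c<1/(3r)$;*
- *spectrally stable if $0<c<c_S$ and, in addition, $c<c_T$ or $c>1/(3r)$.*

*In particular, it is stable for all $0<c\le1/\sqrt3$ and all $0<\alpha/\beta<1$.*

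For general signs of the coefficients, the stable direction is $\alpha\beta c>0$. It does not depend on the polarity of the kinks, because Eq. (1) is invariant under $(\phi,\psi)\to-(\phi,\psi)$.

### 4.7. Quiescent and traveling KA complexes

For the KA complex both sources are of first order. By Eq. (12), the leading term of $-\sin u\sin v$ is $b_1\Pi$, with $\Pi=\sin v_0\,L_u^{-1}v_0'$. Therefore

$$
j=-(b_1\chi'+b_1\Pi\chi+a_1\lambda\chi),\qquad
\tilde\jmath=-(b_2\chi'+b_1\Pi\chi-a_2\lambda\chi).
$$

Introduce the real numbers $J_1=\langle e_o,\chi'\rangle$, $J_2=\langle e_o,\Pi\chi\rangle$ and $J_3=\langle e_s,\chi\rangle$, with the normalization $\chi'(0)=1$. They depend only on $\epsilon$. Equation (18) gives $\Gamma=\gamma^2\beta^2G$, where

$$
G=(1+rc)(J_1+J_2)\left[(1-rc)J_1+(1+rc)J_2\right]+(c^2-r^2)\,\omega^2J_3^2.\tag{33}
$$

We evaluate $G$ as $\mu\to0$. The integral equation for the ground state of $\tilde L_v$ bounds $2\sqrt{m^2-\omega^2}$ by the area of the well in Eq. (9), which is $O(\mu)$. Thus $k^2=\mu+O(\mu^2)$.

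Let $f_s$ and $f_o$ be the odd and even solutions of $L_uf=\omega^2f$ with $f_s'(0)=f_o(0)=1$. By variation of constants about $L-1$, the functions $\chi$, $f_s$, $f_o$ differ from $T$, $T$, $1-yT$ by $O(\mu e^{|y|/4})$, and the same holds for their derivatives. Since $L_u-L=O(\mu e^{-|y|})$, comparison with the solutions (7) fixes the amplitudes at infinity:

$$
e_s=[1+O(k)]f_s,\qquad e_o=k[1+O(\mu)]f_o.
$$

Pairing the equation for $\chi$ with $e_s$, and its derivative with $e_o$, turns $J_3$ and $J_1$ into localized integrals:

$$
J_3=2\langle e_s,\chi\sin^2v_0\rangle,\qquad
J_1=2\langle e_o,\chi'\sin^2v_0\rangle-\mu^{-1}\langle e_o,(\cos v_0+\mu\cos2v_0)'\chi\rangle.
$$

The first gives $J_3\to8\int S^2T^4dy=16/5$. For the second, note that $(\cos v_0+\mu\cos2v_0)'=4S^2T+O(\mu e^{-|y|})$.

For $J_2$, first-order perturbation theory applied to Eq. (8) shows that $\ell_0/\mu$ has a positive limit. Separating the ground state of $L_u$ then gives $\Pi=-4S^2T/\ell_0+O(e^{-3|y|/4})$. The terms of order $k/\mu$ in $J_1$ and $J_2$ are thus both proportional to

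$$
\int(1-yT)S^2T^2dy=\frac23-\frac23=0.
$$

Hence $J_1,J_2=O(k)$, and

$$
G=\frac{256}{25}(c^2-r^2)+O\big(\sqrt{|\epsilon|}\big).\tag{34}
$$

Finally, $J_3$ is real-analytic in $\epsilon<0$, because $\omega^2$ is a simple eigenvalue, $k>0$, and $\chi$ decays exponentially. It does not vanish identically, so its zeros are isolated. Away from them, $G\ge c^2\omega^2J_3^2>0$ at $r=0$ for every $c\ne0$.

**Result 3.** *For $\epsilon<0$ and small $\beta$, the KA complex is spectrally stable if $G>0$ and unstable if $G<0$. In particular:*

- *For given $r$ and $c$ with $|c|\ne r$, and sufficiently small $|\epsilon|$, it is stable if $|c|>\alpha/\beta$ and unstable if $|c|<\alpha/\beta$.*
- *The quiescent complex is unstable if $r\omega|J_3|>|J_1+J_2|$. This threshold value of $r$ is $O(\sqrt{|\epsilon|})$ as $\epsilon\to0$.*
- *For every $\epsilon<0$ outside a discrete set and every $c\ne0$, it is stable if $\alpha/\beta$ is small enough.*

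## 5. Conclusions

We have determined the spectral stability of quiescent and traveling KK and KA complexes in the $\mathcal{PT}$-symmetric SG coupler at weak derivative coupling. The instability at $\epsilon>0$, reported in Ref. [5], is proved in this regime and extended to all velocities. At $\epsilon<0$, a stable background does not guarantee a stable complex, because modes embedded in the radiation band can grow. The boundaries are given by Eqs. (27), (29) and (33), together with the line $rc=1/3$. Stable traveling complexes of both types exist, which answers the question raised in Ref. [5]. Motion can even stabilize a complex that is unstable at rest.

The bound $\beta_0$ has not been estimated, and it is not uniform as $\epsilon\to0$ or, for the KK complex, as $c\to0$. The finite-$\beta$ existence limits and splitting thresholds computed in Ref. [5] lie outside this analysis. The boundary curves themselves and the KK case $\epsilon=-1/2$ require further terms of the expansions. Nonlinear stability also remains open, since the energy is not conserved at $\alpha\neq0$.
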